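\documentclass[oneside, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, allcolors=blue]{hyperref}
\setenumerate[0]{label=(\roman*), font=\normalfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\pair}[2]{\begin{bsmallmatrix} #1 \\ #2 \end{bsmallmatrix}}
\newcommand{\pairBig}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}
\newcommand{\copair}[2]{\begin{bmatrix} #1 & #2 \end{bmatrix}}

\begin{document}

\title[Codilators by reflection]{Codilators by reflection\\[2ex]\footnotesize A short proof of the dilation theorem\\for pre-Hilbert \(*\)-categories}
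\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M40, 18E05, 47A20}
\keywords{Dagger category, contraction, codilator, reflection}

\begin{abstract}
This article gives a short proof, directly from the axioms, of Di~Meglio's theorem that contractions in pre-Hilbert \(*\)-categories have codilators. The comparison morphism between two codilations is read off from a Householder reflection, which is built from a single isometric kernel. Quasi-abelian categories, ranges and partial isometries are not needed. Di~Meglio's characterisation of abelian objects, which supplies the subtraction used in the argument, also receives a shorter proof.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A good deal of Hilbert-space geometry depends only on adjoints, direct sums and kernels. Di~Meglio~\cite{pre} made this precise with the following notion, distilled from Heunen and Kornell's axioms for the category of Hilbert spaces~\cite{hk}. The terms appearing in it are recalled in Section~\ref{s:background}.

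\begin{definition*}
A \(*\)-category is \textit{pre-Hilbert} when
\begin{enumerate}[(R1)]
    \item it has a zero object,
    \item it has binary orthonormal biproducts,
    \item it has isometric kernels, and
    \item its diagonals \(\Delta \colon X \to X \oplus X\) are kernels.
\end{enumerate}
\end{definition*}

These axioms do not mention subtraction. That it exists is a consequence of the first of the two theorems highlighted in~\cite{pre}, where it is Theorem~3.3.

\begin{theorem*}
Given finite biproducts, the identity on \(X\) has an additive inverse exactly when \(\Delta \colon X \to X \oplus X\) is a kernel of some split epimorphism.
\end{theorem*}

The second, and the main subject of this article, is a categorical counterpart of Sz.-Nagy's minimal dilations~\cite{nagy}.

\begin{definition*}
Let \(f \colon X \to Y\) be a morphism. Call \(f\) a \textit{contraction} if \(f^*f + g^*g = 1\) for some morphism \(g\) with domain \(X\). A \textit{codilation} \((T, t_1, t_2)\) of \(f\) consists of isometries \(t_1 \colon X \to T\) and \(t_2 \colon Y \to T\) with \(t_2^*t_1 = f\). A codilation \((S, s_1, s_2)\) is a \textit{codilator} if it is initial: each codilation \((T, t_1, t_2)\) of \(f\) equals \((T, ts_1, ts_2)\) for exactly one isometry \(t \colon S \to T\).
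\end{definition*}

\begin{theorem*}
In a pre-Hilbert \(*\)-category, the morphisms that admit a codilator are precisely the contractions.
\end{theorem*}

This is~\cite[Theorem~8.9]{pre}.\footnote{Numbers refer to the revised version of~\cite{pre}, whose Section~7 treats Douglas' lemma.} The difficulty lies in producing the morphism \(t\). For Hilbert spaces, one defines it on a dense subspace and extends by continuity. For real matrices, Di~Meglio, Heunen, Lemay, Perrone and Stein~\cite[Section~2.3]{relations} write it down using a right inverse. In general there is no topology, and epimorphisms need not split.

The only earlier proof in full generality known to us is the one in~\cite{pre}, which obtains \(t\) from a version~\cite[Theorem~7.3]{pre} of Douglas' lemma~\cite{douglas}.\footnote{That version is credited in~\cite{pre} to a collaboration with GPT-5.6 Sol.} It first shows that the category is quasi-abelian, so that Schneiders' results~\cite{schneiders} factor each morphism as an epimorphism followed by an isometry. Given \(x^*x = y^*y\), it factors \(\pair{x}{y}\) in this way as \(\pair{u}{v}e\), and cancels \(e\) and \(e^*\) to find that \(u^*u = v^*v = 2^{-1}\). It then checks that \(2vu^*\) is a partial isometry carrying \(x\) to \(y\), and computes its kernel to see when it is an isometry.

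Our proof rests instead on a familiar fact: two real vectors of equal length are exchanged by the reflection in the orthogonal complement of their difference. This is the idea behind Householder's transformations~\cite{householder} and the usual proofs of Witt's extension theorem (see, e.g.,~\cite{first}). The usual formula for the reflection involves a division, but an isometric kernel provides the reflection without one. Applying this to \(\pair{x}{0}\) and \(\pair{0}{y}\), let \(P\) be the projection onto the kernel of \(\copair{x^*}{-y^*}\). Then
\[
    P\pairBig{x}{y} = \pairBig{x}{y}
    \qquad\text{and}\qquad
    P\pairBig{x}{-y} = 0,
\]
and adding these two equations shows that \(y\) factors through \(x\). As in Di~Meglio's argument, the factor is twice a corner of a projection. The gain comes from the choice of projection: this one requires no factorisation, cancellation or normalisation. The rest of the proof can then be done by hand, without quasi-abelianness, ranges or partial isometries.

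Additivity is proved in Section~\ref{s:additivity}, where two short equations replace the long expansion in~\cite{pre}. The reflection appears in Section~\ref{s:douglas}, and the theorem on codilators follows in Section~\ref{s:codilators}. No result of~\cite{pre} is assumed. Section~\ref{s:further}, on which nothing else depends, recovers Di~Meglio's partial isometry and removes an axiom from an alternative definition of pre-Hilbert \(*\)-category.

\section{Recalling the definitions}
\label{s:background}

This section fixes notation and lists the elementary facts that will be used without comment. For those concerning biproducts, see~\cite[Section~2]{vicary}.

In a \textit{\(*\)-category}, each morphism \(f \colon X \to Y\) comes with a morphism \(f^* \colon Y \to X\), subject to \(1^* = 1\), \((gf)^* = f^*g^*\) and \(f^{**} = f\). An \textit{isometry} is a morphism \(m\) with \(m^*m = 1\), and an \textit{isometric kernel} is a kernel that is an isometry.\footnote{These are also known as \textit{dagger categories}, \textit{dagger monomorphisms} and \textit{dagger kernels}.} The involution exchanges dual notions. Thus \(e\) is epic exactly when \(e^*\) is monic, and \(k\) is a kernel of \(f^*\) exactly when \(k^*\) is a cokernel of \(f\). In particular, axiom (R3) provides cokernels.

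A biproduct \(X \oplus Y\), with injections \(i_1, i_2\) and projections \(p_1, p_2\), is \textit{orthonormal} if \(p_1 = i_1^*\) and \(p_2 = i_2^*\). Finite biproducts make each hom-set a commutative monoid, composition distributes over addition, and morphisms between biproducts compose as matrices. The \textit{diagonal} \(\Delta = i_1 + i_2 \colon X \to X \oplus X\) is an equaliser of \(p_1\) and \(p_2\). When the biproducts are orthonormal, the involution preserves sums and acts on matrices as the conjugate transpose. We abbreviate \(f + f\) to \(2f\), and so on.

An endomorphism \(a\) is \textit{positive}, written \(a \geq 0\), if \(a = b^*b\) for some morphism \(b\) with any codomain. Once subtraction is available, \(f\) is therefore a contraction exactly when \(1 - f^*f \geq 0\), which is the definition used in~\cite{pre}.

\section{Additivity}
\label{s:additivity}

An object of a category with finite biproducts is \textit{abelian} if its identity has an additive inverse. If all objects are abelian, then each morphism \(f\) has the additive inverse \(f(-1)\), and the category is \textit{additive}.

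\begin{proposition}
\label{p:additive}
Axioms \textup{(R1)} to \textup{(R4)} imply additivity.
\end{proposition}

As in~\cite{pre}, this comes from a statement that does not involve an involution.

\begin{theorem}
\label{t:abelian}
Let \(X\) be an object of a category with finite biproducts. Then \(X\) is abelian exactly when \(\Delta \colon X \to X \oplus X\) is a kernel of some split epimorphism.
\end{theorem}

\begin{proof}
If \(X\) is abelian, then \(\Delta\) is a kernel of \(p_1 - p_2\), which has the section \(i_1\).

Conversely, let \(\Delta\) be a kernel of \(r\), and let \(rs = 1\). Since \(r(i_1 + sri_2) = r\Delta = 0\), the morphism \(i_1 + sri_2\) factors through \(\Delta\). Its two components thus agree:
\[
    1 + p_1sri_2 = p_2sri_2.
\]
Adding \(p_2sri_1\) to both sides gives
\[
    1 + (p_1sri_2 + p_2sri_1) = p_2sr\Delta = 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:additive}]
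Let \(k\) be an isometric kernel of \(\Delta^*\). Then \(k^*\) is a cokernel of \(\Delta\), and it has the section \(k\). By axiom (R4), \(\Delta\) is a kernel of some morphism. That morphism factors through \(k^*\), so \(\Delta\) is also a kernel of \(k^*\), and Theorem~\ref{t:abelian} applies.
\end{proof}

\section{Douglas' lemma by reflection}
\label{s:douglas}

Only a bare existence statement from Douglas' lemma is needed for codilators.

\begin{lemma}
\label{l:reflection}
Let \(x \colon A \to X\) and \(y \colon A \to Y\) be morphisms in a pre-Hilbert \(*\)-category. If \(x^*x = y^*y\), then \(y = hx\) for some \(h \colon X \to Y\).
\end{lemma}

\begin{proof}
Let \(k\) be an isometric kernel of \(d = \copair{x^*}{-y^*} \colon X \oplus Y \to A\), and let \(P = kk^*\), so that \(Pk = k\). As \(d\pair{x}{y} = x^*x - y^*y = 0\), the morphism \(\pair{x}{y}\) factors through \(k\). Also \(k^*\pair{x}{-y} = (dk)^* = 0\). Hence
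\begin{equation}
    \label{e:mirror}
    P\pairBig{x}{y} = \pairBig{x}{y}
    \qquad\text{and}\qquad
    P\pairBig{x}{-y} = 0.
\end{equation}
The sum of these equations is \(2Pi_1x = \pair{x}{y}\), so we may take \(h = 2p_2Pi_1\).
\end{proof}

The reflection promised in the introduction is \(2P - 1\). It sends \(\pair{x}{0}\) to \(\pair{0}{y}\), and \(h\) is its lower-left entry.

It follows that, among all ways of writing a positive morphism as \(y^*y\), there is an initial one. For Hilbert spaces, this is the minimal Kolmogorov decomposition. It is constructed by the standard factorisation through a kernel of a cokernel (compare~\cite{hj, schneiders}).

\begin{proposition}
\label{p:initial}
For each positive morphism \(a \colon A \to A\) in a pre-Hilbert \(*\)-category, there is an epimorphism \(e \colon A \to S\) with \(e^*e = a\). Moreover, each \(y \colon A \to T\) with \(y^*y = a\) equals \(te\) for a unique \(t \colon S \to T\), and this \(t\) is an isometry.
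\end{proposition}

\begin{proof}
Write \(a = b^*b\). Let \(c\) be a cokernel of \(b\), and let \(m\) be an isometric kernel of \(c\). Then \(b = me\) for some \(e\), and \(e^*e = e^*m^*me = a\). Suppose that \(ue = 0\). Then \(um^*b = 0\), so \(um^* = vc\) for some \(v\), and thus \(u = um^*m = vcm = 0\). By additivity, \(e\) is epic.

If \(y^*y = e^*e\), then Lemma~\ref{l:reflection} gives \(t\) with \(y = te\), and \(t\) is unique because \(e\) is epic. Cancelling the epimorphism \(e\) and the monomorphism \(e^*\) from \(e^*t^*te = e^*e\) leaves \(t^*t = 1\).
\end{proof}

\section{Contractions and their codilators}
\label{s:codilators}

The main theorem is the case of Proposition~\ref{p:initial} in which \(a\) is a certain \(2 \times 2\) matrix. The description of codilations by this matrix is Di~Meglio's~\cite[Lemma~8.7]{pre}, and the use of the isometry \(\pair{f}{g}\) is classical (see~\cite{halmos}). We prove all of~\cite[Theorem~8.9]{pre}.

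\begin{theorem}
\label{t:codilator}
Let \(f \colon X \to Y\) be a morphism in a pre-Hilbert \(*\)-category, and let
\[
    a = \begin{bmatrix} 1 & f^* \\ f & 1 \end{bmatrix} \colon X \oplus Y \to X \oplus Y.
\]
Each of the following conditions implies the others:
\begin{enumerate}
    \item \(f\) is a contraction,
    \item \(a\) is positive,
    \item \(f\) admits a codilator,
    \item \(f\) admits a codilation.
\end{enumerate}
\end{theorem}

\begin{proof}
If \(f^*f + g^*g = 1\), then \(a = b^*b\) for \(b = \begin{bsmallmatrix} f & 1 \\ g & 0 \end{bsmallmatrix}\). Thus (i) implies (ii).

Comparing entries, \((T, t_1, t_2)\) is a codilation of \(f\) exactly when \(y = \copair{t_1}{t_2}\) satisfies \(y^*y = a\). If \(a\) is positive, then the morphism \(e = \copair{s_1}{s_2}\) of Proposition~\ref{p:initial} therefore gives a codilation \((S, s_1, s_2)\). It is a codilator because \(y = te\) means that \(t_1 = ts_1\) and \(t_2 = ts_2\). Thus (ii) implies (iii), and (iii) implies (iv) by definition.

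Finally, given a codilation \((T, t_1, t_2)\) of \(f\), let \(g = t_1 - t_2f\). Then
\[
    g^*g = 1 - t_1^*t_2f - f^*t_2^*t_1 + f^*f = 1 - f^*f,
\]
so (iv) implies (i).
\end{proof}

\begin{remark}
The second paragraph of the proof of Proposition~\ref{p:initial} applies to any epimorphism \(e\) with \(e^*e = a\). Hence every jointly epic codilation is a codilator. Conversely, every codilator is isomorphic to the one just constructed, and so is jointly epic. This recovers~\cite[Lemma~8.8]{pre}.
\end{remark}

\section{Further observations}
\label{s:further}

Both theorems of the introduction have now been proved. This section records two related facts.

\subsection{Partial isometries}
Although we did not need to know it, the morphism \(h\) in Lemma~\ref{l:reflection} has all of the properties of the extension in~\cite[Theorem~7.3]{pre}.

\begin{proposition}
The morphism \(h = 2p_2Pi_1\) satisfies \(\Ker h = \Ker x^*\) and \(hh^*h = h\).
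\end{proposition}

\begin{proof}
The difference of the equations~\eqref{e:mirror} is \(2Pi_2y = \pair{x}{y}\). As \(h^* = 2p_1Pi_2\), it follows that \(x = h^*y\), that is, \(x^* = y^*h\). Hence \(hz = 0\) implies \(x^*z = 0\). Conversely, if \(x^*z = 0\), then \(di_1z = 0\), so \(Pi_1z = i_1z\), and thus \(hz = 2p_2i_1z = 0\). The two kernels therefore agree. Finally, \(x^*(1 - h^*h) = x^* - y^*h = 0\), so \(h(1 - h^*h) = 0\).
\end{proof}

\subsection{Isometric equalisers}
Pre-Hilbert \(*\)-categories are characterised in~\cite[Proposition~3.5]{pre} by four axioms taken from~\cite{hk}: a zero object, binary orthonormal biproducts, isometric equalisers, and the requirement that every isometry be a kernel. The last of these can be omitted, so Theorem~\ref{t:codilator} holds under the first three alone. The proof uses Di~Meglio's observation that \(m^*m\) is invertible whenever \(m\) is an isometry precomposed with an isomorphism~\cite[Remark~2.3]{pre}.

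\begin{proposition}
A \(*\)-category with a zero object, binary orthonormal biproducts and isometric equalisers is pre-Hilbert, and each of its isometries is a kernel.
\end{proposition}

\begin{proof}
For each object \(X\), the morphism
\[
    m = \begin{bmatrix} 1 & 0 \\ 0 & 1 \\ 1 & 1 \end{bmatrix} \colon X \oplus X \to X \oplus X \oplus X
\]
is an equaliser of \(p_1 + p_2\) and \(p_3\). Hence \(m = ku\) for an isometry \(k\) and an isomorphism~\(u\), and so \(\begin{bsmallmatrix} 2 & 1 \\ 1 & 2 \end{bsmallmatrix} = m^*m = u^*u\) is invertible. The first column \(\pair{v}{w}\) of its inverse satisfies \(2v + w = 1\) and \(v + 2w = 0\). Thus
\[
    1 + 3w = 2(v + 2w) = 0,
\]
and the category is additive. Now \(\Delta\) is a kernel of \(p_1 - p_2\), which gives axiom (R4), while axiom (R3) is a special case of the hypothesis on equalisers. Each isometry \(n\) is a kernel of \(1 - nn^*\).
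\end{proof}

\end{document}
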